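\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\e}{\varepsilon}
\def\P{\mathbb{P}}

\begin{document}

\title{{\bf Sub-Gaussian displacement probabilities \\ for random walks on groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simple random walk $\{Z_t\}$ on an infinite vertex-transitive graph escapes at least as fast as the walk on $\mathbb Z$, up to a constant factor. We show that this comparison fails for the upper tail of the displacement. For every $w>2$ and $\beta>1-1/w$, there is an infinite Cayley graph $G$ on which
\[
\P\left(\dist_G(Z_0,Z_t)\geq r\right)\leq 4\exp\left(-c\,(r^w/t)^{1/(w-1)}\right)\quad\textrm{for all } r\geq Ct^{\beta}.
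\]
This is the tail estimate of a fractal with walk dimension $w$. In particular, a Gaussian lower bound can fail throughout the range $t^{1/2+\delta}\leq r=o(t)$. On the diffusive scale, we give Cayley graphs of degree six on which the constant in the law of the iterated logarithm is arbitrarily small. In the opposite direction, we use the small-ball estimate of Lee, Peres and Smart to prove that the total variation profile of every infinite group is at least of order $t^{-1/2}$, answering a question of Gournay.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with path metric $\dist_G$, and let $\{Z_t\}$ be the simple random walk on $G$. By work of Erschler and of Lee and Peres \cite{LP13}, the expected distance $\E\,\dist_G(Z_0,Z_t)$ is at least of order $\sqrt t$. Lee, Peres and Smart \cite{LPS14} strengthened this to the Gaussian small-ball estimate
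\[
\P\left(\dist_G(Z_0,Z_t)\leq \e\sqrt t\right)\leq C_G\,\e\qquad\textrm{for } t\geq 1/\e^2 .
\]
Thus, in the mean and in the lower tail, $\mathbb Z$ is the slowest transitive graph up to constants.

It is natural to expect the same of the upper tail, that is, a bound of the form
\begin{equation}\label{eq:gauss}
\P\left(\dist_G(Z_0,Z_t)\geq r\right)\geq c\,e^{-Cr^2/t}\qquad\textrm{for } 1\leq r\leq ct .
\end{equation}
This would be a counterpart to the Gaussian upper bound of Varopoulos and Carne \cite{Var85,Car85}. It holds on groups of polynomial growth \cite{HS93}, it is inherited from a quotient isomorphic to $\mathbb Z$, and it is immediate when the walk has positive speed. The known laws of the iterated logarithm on groups \cite{Rev03,AB25} are also consistent with it.

The martingale method behind \cite{LP13,LPS14} does not give \eqref{eq:gauss}. The planar example in \cite{LPS14} is a martingale whose norm at time $t$ is exactly $\sqrt t$. Erschler and Ozawa \cite{EO18} showed that harmonic cocycles without finite-dimensional summands behave asymptotically in the same way. This says nothing about the graph distance, however, which may be much larger than the Hilbert distance.

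Our main theorem shows that \eqref{eq:gauss} is false. Beyond a polynomial threshold, the displacement on a Cayley graph can obey the sub-Gaussian estimate familiar from diffusion on fractals \cite{BP88}, with any walk dimension $w>2$.

\begin{theorem}\label{thm:main}
For every $w>2$ and $\beta>1-1/w$, there are an infinite Cayley graph $G$ of a finitely generated group and constants $c,C>0$ such that for all $t\geq1$ and $r\geq Ct^\beta$,
\[
\P\left(\max_{s\leq t}\dist_G(Z_0,Z_s)\geq r\right)\leq 4\exp\left(-c\left(\frac{r^w}{t}\right)^{1/(w-1)}\right).
\]
\end{theorem}

To compare this with \eqref{eq:gauss}, write
\[
\left(\frac{r^w}{t}\right)^{1/(w-1)}=\frac{r^2}{t}\left(\frac tr\right)^{(w-2)/(w-1)}.
\]
Given $\delta>0$, take $w$ close to $2$. We obtain a graph on which
\[
-\frac{t}{r^2}\log\P\left(\dist_G(Z_0,Z_t)\geq r\right)\to\infty\qquad\textrm{whenever } t^{1/2+\delta}\leq r=o(t).
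\]
The exponent $1/2$ cannot be lowered, because of the diffusive lower bound. At the other extreme, given $0<\e<1$, take $w=1+1/\e$. Then for every fixed $v>0$ and all large $t$,
\[
\P\left(\dist_G(Z_0,Z_t)\geq vt\right)\leq 4\exp\left(-c\,v^{1+\e}\,t\right).
\]
So the cost of travelling at a small speed $v$, which is quadratic in $v$ on $\mathbb Z$, can be almost linear.

\medskip
\noindent
{\bf Remarks on the proof.}
Our group acts on an $m$-ary tree. An element is described by a permutation of $m$ particles, each of which carries another group element, called its section. The particles move on a path of length $L$ with a large reservoir at one end, and a section gains length only when its particle crosses the path. Under the random walk, a given particle crosses once in about $mL$ steps. A well-chosen word does much better, since it can use the path as a conveyor belt for $2L$ particles at once. This bounds the word length by the sum of the section lengths plus $L$ times their maximum, up to an absolute factor and an additive constant.

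To make the walk travel far, one must therefore bias either many sections a little or one section a lot. When $m$ is a large multiple of $L^{w-1}$, both are expensive. We turn this into an induction on exponential moments. The sections are not independent, but each random letter affects only three of them, so a generalized H\"older inequality applies.

Studying a random walk through its sections goes back to Bartholdi and Vir\'ag \cite{BV05}; see also \cite{BKN10}. Directed automorphisms and counts of crossings were used to estimate speed and entropy by Brieussel \cite{Bri13} and by Amir and Vir\'ag \cite{AV17}. Writing many lamps in parallel along a cycle is a feature of the groups of Brieussel and Zheng \cite{BZ21}. What we add is the combination of the belt with a reservoir, and the resulting recursion for large deviations.

\medskip

Theorem \ref{thm:main} leaves out the scale $r\asymp\sqrt t$. There we show that no Gaussian lower bound, for either tail, holds with constants depending only on the degree and the diffusion constant. The following is proved in Section \ref{sec:diffusive}.

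\begin{theorem}\label{thm:lil}
For every $\e>0$, there are an infinite Cayley graph $G$ of degree $6$ and a number $a\in[1/3,3]$ such that for all $\lambda>0$,
\[
\limsup_{t\to\infty}\P\left(\left|\frac{\dist_G(Z_0,Z_t)}{\sqrt t}-a\right|\geq\lambda\right)\leq 2e^{-\lambda^2/\e^2},
\]
and almost surely
\[
\limsup_{t\to\infty}\frac{\dist_G(Z_0,Z_t)}{\sqrt{t\log\log t}}\leq\e .
\]
\end{theorem}

In the same section we prove a comparison with $\mathbb Z$ that does hold on every group. For a symmetric probability measure $\mu$ whose support $S$ is a finite generating set, let
\[
\TV_t=\max_{s\in S}\|\delta_s*\mu^{*t}-\mu^{*t}\|_{\mathrm{TV}}.
\]
Gournay \cite{Gou26} asked whether $\TV_t$ is always at least of order $t^{-1/2}$, and proved this under additional assumptions.

\begin{theorem}\label{thm:tv}
For every infinite finitely generated group and every such $\mu$, there is a constant $c>0$ such that $\TV_t\geq c/\sqrt t$ for all $t\geq1$.
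\end{theorem}

Finally, we state two things that are not achieved here. We do not settle the conjecture of \cite{LP13} that the diffusive lower bound on a finite transitive graph persists up to the squared diameter. Nor do we produce a single graph on which the last upper limit in Theorem \ref{thm:lil} is zero.

\section{Sub-Gaussian displacement probabilities}

Fix integers $L\geq2$ and $m\geq 2L+3$. Let $\Sigma$ be a set of $m$ points containing the {\em wire} $W=\{1,\ldots,2L\}$ and three further points $o_1,o_2,o_3$, called {\em gates}. Partition $\Sigma$ into the blocks
\[
V_0=\{1,o_2,o_3\},\qquad V_j=\{2j,2j+1\}\quad(1\leq j\leq L-1),
\]
and a last block $V_L$ consisting of all remaining points, among them $2L$ and $o_1$. Define two subgroups of $\Sym(\Sigma)$ by
\[
A_1=\prod_{j=0}^L\Sym(V_j),\qquad A_2=\big\langle (2j-1\ \ 2j):1\leq j\leq L\big\rangle .
\]
Together they generate $\Sym(\Sigma)$. Note that $A_2$ fixes the gates.

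We let automorphisms of the tree of finite words over $\Sigma$ act on the right. An automorphism $g$ is determined by a permutation $\pi_g\in\Sym(\Sigma)$ and its {\em sections} $g_x$, $x\in\Sigma$, through the rule $(xu)g=(x\pi_g)(ug_x)$. Thus
\begin{equation}\label{eq:sections}
(gh)_x=g_x\,h_{x\pi_g}.
\end{equation}
We think of $x$ as a particle which is moved by the successive letters of a word, and which collects the section of each letter at its current position.

Identify $\Sym(\Sigma)$ with the automorphisms all of whose sections are trivial. For $(a_1,a_2)\in A_1\times A_2$, define $b=b(a_1,a_2)$ recursively by requiring that $\pi_b$ be trivial, that
\[
b_{o_1}=a_1,\qquad b_{o_2}=a_2,\qquad b_{o_3}=b,
\]
and that all other sections be trivial. These elements form a group $B\cong A_1\times A_2$. Since $A_2$ fixes the gates, it commutes with $B$, and $H=A_2B\cong A_2\times B$ is a finite group with $H\cap A_1=\{e\}$.

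Let $\Gamma$ be the group generated by $S=(A_1\cup H)\setminus\{e\}$. Let $G$ be its Cayley graph and $|\cdot|$ the word length. By \eqref{eq:sections}, sections of elements of $\Gamma$ lie in $\Gamma$. The constants $D_0,D,D_1,s_0$ below depend only on $L$ and $m$.

We first show how to write $2L$ sections at once.

\begin{lemma}\label{lem:belt}
Let $T\subseteq\Sigma$ with $|T|\leq 2L$, let $\ell\geq0$ be an integer, and let $u_x\in\Gamma$ satisfy $|u_x|\leq\ell$ for $x\in T$. Then there is an $h\in\Gamma$ with $\pi_h$ trivial such that $h_x=u_x$ for $x\in T$, $|h_x|\leq1$ for $x\notin T$, and
\[
|h|\leq 22L\ell+D_0 .
\]
\end{lemma}

\begin{proof}
Conjugation by an element of $\Sym(\Sigma)$ permutes the sections and changes the length by a bounded amount. So we may assume that $T\subseteq W$, and then that $T=W$, by setting $u_x=e$ at the additional points.

Call $h$ {\em clean} if $\pi_h$ fixes every point outside $W$, if $h_{o_1}\in A_1$, $h_{o_2}\in A_2$ and $h_{o_3}\in B$, and if all other sections outside $W$ are trivial. Products of clean elements are clean. The elements
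\[
(1\ o_3)\,b(a_1,a_2)\,(1\ o_3),\qquad (1\ o_2)\,b(e,a_2)\,(1\ o_2),\qquad (2L\ o_1)\,b(a_1,e)\,(2L\ o_1)
\]
are clean, have trivial permutation, and have length at most $3$. Each has at most one nontrivial section in $W$. These are, respectively, $b(a_1,a_2)$ at the point $1$, $a_2$ at the point $1$, and $a_1$ at the point $2L$. Multiplying three such elements gives a clean element of length at most $9$ with trivial permutation, any prescribed section from $H$ at $1$, any prescribed section from $A_1$ at $2L$, and trivial sections on the rest of $W$. Call such an element a {\em delivery}.

The permutation
\[
\kappa=(2\ 3)(4\ 5)\cdots(2L-2\ \ 2L-1)\cdot(1\ 2)(3\ 4)\cdots(2L-1\ \ 2L)
\]
is clean, has length at most $2$, and is a $2L$-cycle on $W$. Alternate $2L$ deliveries with $2L$ copies of $\kappa$. The product has trivial permutation and length at most $22L$. Each particle of $W$ is at $1$ during exactly one delivery, and at $2L$ during exactly one delivery. We can therefore give each particle of $W$ any prescribed section from $A_1\cup H$. A product of $\ell$ such rounds has sections $u_x$ on $W$. Since it is clean, its other sections have length at most $1$.
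\end{proof}

Taking $|T|=2$, we see that $\Gamma$ maps onto $\Gamma\times\Gamma$ as a set. Hence $\Gamma$ is infinite. The lemma also gives our bound on the word length, in which it is important that the numerical factors do not depend on $L$ or $m$.

\begin{lemma}\label{lem:length}
For every $g\in\Gamma$,
\[
|g|\leq 11\sum_{x\in\Sigma}|g_x|+22L\max_{x\in\Sigma}|g_x|+D .
\]
\end{lemma}

\begin{proof}
Right multiplication by an element of $\Sym(\Sigma)$ does not change the sections, so we may assume that $\pi_g$ is trivial. List the points of $\Sigma$ in decreasing order of $|g_x|$. Cut the list into batches $T_1,\ldots,T_k$ of size $2L$, the last possibly smaller, and put $\ell_i=\max_{x\in T_i}|g_x|$.

For $i=1,\ldots,k$ in turn, multiply on the right by an element from Lemma \ref{lem:belt} that cancels the current sections on $T_i$. Each multiplication changes the length of any other section by at most $1$. Hence the $i$th multiplier can be chosen with length at most $22L(\ell_i+m)+D_0$, and the final product has all sections of length at most $m$. There are only finitely many such elements of $\Gamma$, so
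\[
|g|\leq 22L\sum_{i=1}^k\ell_i+D .
\]
It remains to note that $\ell_1=\max_x|g_x|$, and that $2L\ell_i\leq\sum_{x\in T_{i-1}}|g_x|$ for $i\geq2$.
\end{proof}

Next we need a class of random elements that is closed under taking sections. An {\em $n$-step product} is a random element $Y=U_1\cdots U_n$, where the $U_i$ are independent and each is uniform on one of the subgroups $A_1,A_2,B,H$. The sequence of subgroups is deterministic but arbitrary. Note that $|Y|\leq n$.

\begin{lemma}\label{lem:sections}
There are constants $s_0,D_1>0$ with the following property. For every $n$-step product $Y$, there are a $\sigma$-field $\mathcal F$ and $\mathcal F$-measurable integers $0\leq N_x\leq 1+n/L$, $x\in\Sigma$, such that:
\begin{enumerate}
\item[(i)] Conditionally on $\mathcal F$, the section $Y_x$ is distributed as an $N_x$-step product.
\item[(ii)] Conditionally on $\mathcal F$, the sections are functions of independent random variables, each of which affects at most three sections.
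\item[(iii)] For all $T\subseteq\Sigma$ and $0\leq s\leq s_0$,
\[
\E\exp\left(s\sum_{x\in T}N_x\right)\leq\exp\left(s|T|\left(\frac{4n}{mL}+D_1\right)\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write each uniform element of $H$ as a product of independent uniform elements of $A_2$ and $B$. Let $\mathcal F$ be generated by the letters from $A_1$ and $A_2$. These determine the trajectories of all particles. A letter from $B$ affects only the sections of the three particles standing at the gates, which proves (ii).

Given $\mathcal F$, the particle $x$ collects a sequence of independent uniform elements of $A_1$, $A_2$ and $B$. Those from $A_1$ are collected in $V_L$, and the others in $V_0$. Split this sequence into maximal runs collected in the same block, and let $N_x$ be the number of runs. The product of a run collected in $V_L$ is uniform on $A_1$. Since $A_2$ and $B$ commute, the product of a run collected in $V_0$ is uniform on $A_2$, $B$ or $H$. This proves (i).

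To estimate $N_x$, delete the letters of $Y$ that come from $B$, and merge adjacent letters from the same subgroup. After appending a letter from $A_1$ if necessary, we obtain a word
\[
R_0\,(R_1'R_1)\cdots(R_k'R_k),\qquad k\leq n .
\]
Its letters are independent, $R_i'$ is uniform on $A_2$ and $R_i$ is uniform on $A_1$ for $i\geq1$, and $R_0\in A_1$. Extend it to an infinite word in the same way.

Let $J_i$ be the index of the block containing the particle $x$ after $R_i$. The group $A_1$ preserves the blocks and $A_2$ fixes the gates. So if the particle is at a gate at any moment from the start of $R_i$ to the end of $R_{i+1}'$, that gate lies in $V_{J_i}$. Consequently $N_x\leq1+\tau_x$, where $\tau_x$ is the number of crossings between $0$ and $L$, in either direction, made by $J_0,\ldots,J_k$. Since $|J_{i+1}-J_i|\leq1$, we have $N_x\leq1+n/L$.

For $i\geq1$, the position of the particle after $R_i$ is uniform in its block. Thus $\{J_i\}_{i\geq1}$ is a birth-and-death chain on $\{0,\ldots,L\}$, which moves from $j$ to each neighbor with probability $1/(2|V_j|)$. It has vertex weights $|V_j|$ and edge conductances $1/2$, so its commute time between $0$ and $L$ is $2mL$. By the elementary renewal theorem, the expected number of crossings per step tends to $1/(mL)$, from any starting point. Fix $k_0$ so that, from every starting point, the expected number of crossings in $k_0$ steps is at most $2k_0/(mL)-1$.

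Cover $[0,k]$ by at most $n/k_0+1$ consecutive windows of length $k_0$. Let $\xi_i$ be $|T|$ plus the total number of crossings made inside the $i$th window by the particles of $T$. Then $\sum_{x\in T}\tau_x\leq\sum_i\xi_i$. Moreover $\xi_i\leq m(k_0+1)$, and the conditional mean of $\xi_i$ given the past is at most $2k_0|T|/(mL)$. Put $s_0=1/(m(k_0+1))$. Since $e^y\leq1+2y$ on $[0,1]$, for $s\leq s_0$ the conditional mean of $e^{s\xi_i}$ is at most $\exp(4sk_0|T|/(mL))$. Multiplying over the windows proves (iii), with $D_1=1+4k_0$.
\end{proof}

We will use property (ii) through the following inequality of Finner \cite{Fin92}.

\begin{lemma}\label{lem:finner}
Let $F_1,\ldots,F_m$ be nonnegative functions of finitely many independent random variables. If each variable is an argument of at most three of the functions, then
\[
\E\prod_{j=1}^mF_j\leq\prod_{j=1}^m\left(\E F_j^3\right)^{1/3}.
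\]
\end{lemma}

We now choose the parameters. Fix $w>2$ and $1-1/w<\beta<1$, and put $m=\lceil12\cdot44^wL^{w-1}\rceil$. Then $m\geq2L+3$. Since $(w-1)(1-\beta)<\beta$ and $w\beta>1$, we can take $L$ so large that
\begin{equation}\label{eq:choice}
\max\left\{\frac{66^w}{L},\quad \frac{3\cdot44^wL^{w-1}}{m},\quad \frac{66\,m^{1-\beta}}{L^{\beta}},\quad \frac{132\,L^{1-\beta}}{m^{\beta}}\right\}\leq\frac14 .
\end{equation}

\begin{theorem}\label{thm:moments}
With these parameters, there is a constant $K$ such that for every $n$-step product $Y$ and every $\theta>0$,
\begin{equation}\label{eq:moments}
\log\E e^{\theta|Y|}\leq\varphi(\theta,n):=K\left(\theta^wn+\theta n^\beta\right).
\end{equation}
\end{theorem}

\begin{proof}
Put $K=\theta_1^{1-w}$, where $\theta_1\in(0,1)$ is so small that
\begin{equation}\label{eq:theta}
\theta_1\left((66L)^w+66mL^2\right)\leq s_0,\qquad K\geq\max(4D,2\log m),
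\end{equation}
and so small that every $n$ with $n^{1-\beta}>K$ satisfies
\begin{equation}\label{eq:large}
n\geq\max(3,D_1mL),\qquad n^\beta\geq3n^{1/w}.
\end{equation}
Every such $n$ also satisfies $n^{-1/w}\leq\theta_1$, because $(w-1)/(1-\beta)>w$.

We prove \eqref{eq:moments} by induction on $n$, for all $\theta$ simultaneously. If $n^{1-\beta}\leq K$ or $\theta\geq\theta_1$, it follows from $|Y|\leq n$. So assume that $n^{1-\beta}>K$ and $\theta\leq\theta_1$.

\medskip
\noindent
{\bf Case I:} $n^{-1/w}\leq\theta\leq\theta_1$.

\medskip

We will show that
\begin{equation}\label{eq:gain}
\log\E e^{\theta|Y|}\leq\tfrac34\,\varphi(\theta,n).
\end{equation}
Let $\mathcal F$ and $N_x$ be as in Lemma \ref{lem:sections}. Since $N_x\leq1+n/L<n$, the inductive hypothesis applies conditionally to each $Y_x$.

Put $u=n/(mL)$. For $\lambda\in\{66,44L\}$, let $s=\varphi(\lambda\theta,u)/u$. Using $K\theta^w\leq\theta_1$, $Kn^{\beta-1}\leq1$ and \eqref{eq:theta}, we get
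\[
s=K\lambda^w\theta^w+K\lambda\theta u^{\beta-1}\leq\theta_1\left(\lambda^w+\lambda mL\right)\leq s_0 .
\]
The function $\varphi(\lambda\theta,\cdot)$ is increasing and concave, and it vanishes at $0$. Hence $\varphi(\lambda\theta,N)\leq\varphi(\lambda\theta,u)+sN$ for all $N\geq0$. By \eqref{eq:large} we have $D_1\leq u$. So Lemma \ref{lem:sections}(iii) shows that for $T\subseteq\Sigma$ and $0<\alpha\leq1$,
\begin{equation}\label{eq:average}
\E\exp\left(\alpha\sum_{x\in T}\varphi(\lambda\theta,N_x)\right)\leq\exp\left(6\alpha|T|\,\varphi(\lambda\theta,u)\right).
\end{equation}

By Lemma \ref{lem:length} and Cauchy--Schwarz,
\begin{equation}\label{eq:split}
\E e^{\theta|Y|}\leq e^{\theta D}\left(\E\prod_{x\in\Sigma}e^{22\theta|Y_x|}\right)^{1/2}\left(\sum_{x\in\Sigma}\E e^{44L\theta|Y_x|}\right)^{1/2}.
\end{equation}
For the first expectation, apply Lemma \ref{lem:finner} conditionally on $\mathcal F$, then the inductive hypothesis, and then \eqref{eq:average}:
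\[
\E\prod_{x\in\Sigma}e^{22\theta|Y_x|}\leq\E\exp\left(\frac13\sum_{x\in\Sigma}\varphi(66\theta,N_x)\right)\leq\exp\left(2m\,\varphi(66\theta,u)\right).
\]
For the second, the inductive hypothesis and \eqref{eq:average} with $T=\{x\}$ give
\[
\E e^{44L\theta|Y_x|}\leq\exp\left(6\,\varphi(44L\theta,u)\right).
\]
Inserting these bounds in \eqref{eq:split} yields
\[
\log\E e^{\theta|Y|}\leq\theta D+\tfrac12\log m+m\,\varphi(66\theta,u)+3\,\varphi(44L\theta,u).
\]
The last two terms add up to
\[
K\theta^wn\left(\frac{66^w}{L}+\frac{3\cdot44^wL^{w-1}}{m}\right)+K\theta n^\beta\left(\frac{66\,m^{1-\beta}}{L^\beta}+\frac{132\,L^{1-\beta}}{m^\beta}\right),
\]
which is at most $\frac12\varphi(\theta,n)$ by \eqref{eq:choice}. The first two add up to at most $\frac14\varphi(\theta,n)$, by \eqref{eq:theta} and the assumption $\theta^wn\geq1$. This proves \eqref{eq:gain}.

\medskip
\noindent
{\bf Case II:} $\theta<n^{-1/w}$.

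\medskip

Case I applies at $\theta_0=n^{-1/w}$. By Jensen's inequality, \eqref{eq:gain} and \eqref{eq:large},
\[
\log\E e^{\theta|Y|}\leq\frac{\theta}{\theta_0}\log\E e^{\theta_0|Y|}\leq\tfrac34K\theta\left(n^{1/w}+n^\beta\right)\leq K\theta n^\beta .
\]
This completes the induction.
\end{proof}

It remains to pass from $n$-step products to the simple random walk.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\beta<1$ and $Z_0=e$. Let $\{\tilde Z_n\}$ be the walk which at each step chooses $A_1$ or $H$, with probability proportional to its order, and multiplies by a uniform element of the chosen subgroup. Since $A_1\cap H=\{e\}$, this is the simple random walk on $G$ with holding probability $2/(|S|+2)\leq1/2$.

Given the sequence of subgroups, $\tilde Z_n$ is an $n$-step product. So it satisfies \eqref{eq:moments}, and letting $\theta\to0$ gives $\E|\tilde Z_n|\leq Kn^\beta$. Suppose that $r\geq2Kn^\beta$, and take $\theta=(r/(4Kn))^{1/(w-1)}$. Then
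\begin{equation}\label{eq:tail}
\P(|\tilde Z_n|\geq r)\leq\exp\left(-\theta r+K\theta^wn+K\theta n^\beta\right)\leq e^{-\theta r/4}.
\end{equation}
By Markov's inequality, $\P(|\tilde Z_j|\leq r)\geq1/2$ for every $j\leq n$. Applying the strong Markov property at the first time the walk reaches distance $2r$, we obtain
\[
\P\left(\max_{j\leq n}|\tilde Z_j|\geq2r\right)\leq2\,\P(|\tilde Z_n|\geq r).
\]

Now take $n=2t$. We can write $\tilde Z_j=Z_{\nu_j}$, where $\nu_j$ counts the steps that do not hold and is independent of $\{Z_s\}$. Since $\P(\nu_{2t}\geq t)\geq1/2$, we conclude from \eqref{eq:tail} that
\[
\P\left(\max_{s\leq t}|Z_s|\geq2r\right)\leq4\exp\left(-\frac r4\left(\frac{r}{8Kt}\right)^{1/(w-1)}\right)\qquad\textrm{for } r\geq2K(2t)^\beta .\qedhere
\]
\end{proof}

\section{Random walks on the diffusive scale}\label{sec:diffusive}

For Theorem \ref{thm:lil} we use virtually abelian groups of large rank. The limiting law of the displacement is then the norm of a Gaussian vector, and we choose the generators so that this norm has bounded mean and small Lipschitz constant. Orbits of power-law vectors under permutations play a related role in Green's work on the width of transitive sets \cite{Gre20}.

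\begin{proof}[Proof of Theorem \ref{thm:lil}]
Fix an integer $m\geq\max(3,64/\e^4)$, and let $F$ be the group of signed permutations of the coordinates of $\mathbb R^m$. Define $v\in\mathbb Z^m$ by $v_i=\lceil(m/i)^{1/4}\rceil$, so that $m\leq\|v\|_2^2\leq8m$. Let $\Lambda$ be the lattice generated by the orbit $Fv$.

Let $G$ be the Cayley graph of $\Lambda\rtimes F$ with the following six generators: the translations by $\pm v$, a cyclic shift of the coordinates and its inverse, the transposition of the first two coordinates, and the change of sign of the first coordinate. Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of $Fv$.

The word length of $(x,f)$ differs from $\|x\|$ by a bounded amount. Indeed, a word containing $k$ translations expresses $x$ as a sum of $k$ vectors from $Fv$, so $\|x\|\leq k$. Conversely, write $x=\sum_{f\in F}c_f\,fv$ with $c_f\geq0$ and $\sum_fc_f=\|x\|$. The translation by $\lfloor c_f\rfloor fv$ has length at most $c_f+O(1)$, and the remainder $x-\sum_f\lfloor c_f\rfloor fv$ lies in a fixed finite subset of $\Lambda$.

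Let $u^*$ denote the decreasing rearrangement of $(|u_i|)$. By H\"older's inequality, for every $k\leq m$,
\[
\sum_{i\leq k}u_i^*\leq k^{3/4}\|u\|_4\leq m^{-1/4}\|u\|_4\sum_{i\leq k}v_i .
\]
Summation by parts then shows that for every $y\in\mathbb R^m$,
\[
\langle u,y\rangle\leq\sum_iu_i^*y_i^*\leq m^{-1/4}\|u\|_4\sum_iv_iy_i^*=m^{-1/4}\|u\|_4\max_{f\in F}\langle fv,y\rangle .
\]
By duality, and since the unit ball lies in the Euclidean ball of radius $\|v\|_2$,
\begin{equation}\label{eq:norms}
\frac{\|u\|_2}{\|v\|_2}\leq\|u\|\leq m^{-1/4}\|u\|_4\leq m^{-1/4}\|u\|_2 .
\end{equation}

Start the walk at the identity and write $Z_t=(x_t,f_t)$. Then $\{f_t\}$ is an irreducible random walk on $F$, and $\{x_t\}$ is a martingale whose next increment has conditional covariance $\frac13(f_tv)(f_tv)^{\top}$. Cut the trajectory at the successive times when $f_t$ equals the identity. The pieces are independent and identically distributed. Their durations have mean $|F|$ and exponential tails, and each piece spends expected time $1$ at each element of $F$. So the increment of $x_t$ over one piece has mean zero and covariance
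\[
\frac13\sum_{f\in F}(fv)(fv)^{\top}=|F|\,\sigma^2I,\qquad\textrm{where }\ \sigma^2=\frac{\|v\|_2^2}{3m}<4 .
\]
The central limit theorem now shows that $\dist_G(Z_0,Z_t)/\sqrt t$ converges in law to $\sigma\|g\|$, where $g$ is a standard Gaussian vector in $\mathbb R^m$. The norm is a maximum of finitely many linear functionals, so the law of the iterated logarithm gives, almost surely,
\[
\limsup_{t\to\infty}\frac{\dist_G(Z_0,Z_t)}{\sqrt{t\log\log t}}=\sqrt2\,\sigma\max_{\|u\|_2=1}\|u\|\leq2\sqrt2\,m^{-1/4}\leq\e .
\]

Put $a=\sigma\,\E\|g\|$. By \eqref{eq:norms},
\[
\frac13\leq\sqrt{\frac{2}{3\pi}}\leq\frac{\E\|g\|_2}{\sqrt{3m}}\leq a\leq2m^{-1/4}\,\E\|g\|_4\leq2\cdot3^{1/4}\leq3 .
\]
Also by \eqref{eq:norms}, the function $\sigma\|\cdot\|$ is $(\e/\sqrt2)$-Lipschitz for the Euclidean metric. Gaussian concentration gives $\P(|\sigma\|g\|-a|\geq\lambda)\leq2e^{-\lambda^2/\e^2}$, which finishes the proof.
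\end{proof}

We end with the total variation profile. We use the following form of the main theorem of \cite{LPS14}. Suppose that $\{X_k\}$ is a martingale in a Hilbert space, whose increments are bounded by $M$ and have conditional second moment $1$. Then
\begin{equation}\label{eq:smallball}
\P(\|X_k-X_0\|\leq R)\leq c_M\frac{R}{\sqrt k}\qquad\textrm{for }1\leq R\leq\sqrt k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
If the group is non-amenable, then $\TV_t$ is bounded away from zero by Reiter's criterion. Otherwise, by \cite[Thm.~3.1]{LP13}, there is a non-constant $\mu$-harmonic map $\Psi$ into a Hilbert space that is equivariant for an affine isometric action. Let $\{Z_k\}$ be the $\mu$-random walk started at $e$, and normalize so that $\E\|\Psi(Z_1)-\Psi(e)\|^2=1$. Then $X_k=\Psi(Z_k)$ satisfies \eqref{eq:smallball}, and $\E\|X_k-X_0\|^2=k$.

Fix $t\geq1$. By Schoenberg's theorem, there are a unitary representation $\rho$ and a unit vector $\xi$ such that
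\[
\langle\rho(g)\xi,\xi\rangle=\exp\left(-\frac{\|\Psi(g)-\Psi(e)\|^2}{8t}\right)\qquad\textrm{for all } g.
\]
The operator $Q=\sum_g\mu(g)\rho(g)$ is a self-adjoint contraction. Put
\[
\Phi(k)=\langle Q^k\xi,\xi\rangle=\E\exp\left(-\frac{\|X_k-X_0\|^2}{8t}\right).
\]
Since $e^{-y}\geq1-y$, we have $\Phi(2t)\geq3/4$. By \eqref{eq:smallball} with $R=\sqrt{32t}$, there is an integer $N\geq16$, independent of $t$, such that
\[
\Phi(2Nt)\leq e^{-4}+\frac{4c_M}{\sqrt N}\leq\frac12 .
\]

By the spectral theorem, the differences $\Phi(2j)-\Phi(2j+2)=\langle Q^{2j}(I-Q^2)\xi,\xi\rangle$ are nonnegative and nonincreasing in $j$. Writing $\eta=Q^t\xi$ and using $I-Q^2\leq2(I-Q)$, we get
\[
\frac14\leq\Phi(2t)-\Phi(2Nt)\leq2Nt\,\langle(I-Q)\eta,\eta\rangle=Nt\sum_{s\in S}\mu(s)\|\rho(s)\eta-\eta\|^2 .
\]
Finally,
\[
\rho(s)\eta-\eta=\sum_g\left(\delta_s*\mu^{*t}-\mu^{*t}\right)(g)\,\rho(g)\xi
\]
has norm at most $2\,\TV_t$. Hence $\TV_t\geq1/(4\sqrt{Nt})$.
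\end{proof}

\end{document}
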